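\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Shrinking ends of mixed type]{Shrinking Ricci soliton ends that are neither conical nor cylindrical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every dimension $n\geq 4$, an end of a shrinking gradient Ricci soliton which has bounded curvature and whose Ricci flow forms a neckpinch along a single ray. The end converges to the cylinder $\RR^2\times S^{n-2}$ along one $(n-2)$-sphere of integral curves of the soliton field, and it is asymptotically conical along all the others. In particular, the expected dichotomy between conical and cylindrical behavior in dimension four is false for ends. The examples have compact boundary, and the question for complete solitons remains open.
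\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinker} is a Riemannian manifold $(M,g)$ together with a function $f$ such that
\begin{equation}\label{eq:shrinker}
\Rc(g)+\nabla\nabla f=\frac12 g\quad\mbox{and}\quad R+|\nabla f|^2=f .
\end{equation}
Shrinkers model the finite-time singularities of the Ricci flow. The main strategy for classifying the noncompact ones has two steps: determine the possible geometries at infinity, and show that the geometry at infinity determines the soliton.

The second step was carried out by Kotschwar and Wang for ends asymptotic to a regular cone \cite{KW1}, and later for ends asymptotic to infinite order to a round cylinder \cite{KW2}. These theorems concern a single end and do not require completeness. For recent analysis on asymptotically conical shrinkers, see \cite{LYZ}.

The first step is best understood in dimension four, through the work of Munteanu and Wang \cite{MW1}, \cite{MW2}, \cite{MW3}. They show that a complete four-dimensional shrinker with bounded scalar curvature has bounded curvature. If $R\to0$ at infinity, its ends are asymptotically conical. If $R$ is bounded below by a positive constant, they are modeled on quotients of $\RR\times S^3$ or $\RR^2\times S^2$. It has been expected that every end falls under one of these two alternatives; see the discussions in \cite{MW3} and \cite{KW2}. The classification of complete K\"ahler shrinker surfaces \cite{BCCD}, \cite{CDS}, \cite{LW} agrees with this expectation. So does the analogous theory of self-shrinking surfaces in $\RR^3$, whose ends are conical or cylindrical by a theorem of Wang \cite{Wang}. Further results on four-dimensional ends appear in \cite{LZ}.

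In higher dimensions the product of a line with the soliton of Feldman--Ilmanen--Knopf \cite{FIK} violates the dichotomy, but no product does so in dimension four. We ask here whether the soliton equation forces the dichotomy on a four-dimensional end. We find that it does not.

\subsection{Shrinking ends of mixed type}

By a \emph{shrinking end} we mean a shrinker on $M=[0,\infty)\times\Sigma$, with $\Sigma$ closed and connected, such that $g$ is complete as a metric space, $f$ is proper, and $\nabla f=\partial_s$. Here $s$ is the coordinate on the first factor. If $\Phi_s$ is the flow of $\nabla f$, then
\begin{equation}\label{eq:flow}
g(t)=-t\,\Phi_{-\log(-t)}^*g,\qquad -1\leq t<0,
\end{equation}
solves the Ricci flow.

\begin{definition}
A shrinking end is \emph{conical over} an open set $\Omega\subset\Sigma$ if $g(t)$ converges locally smoothly on $(0,\infty)\times\Omega$, as $t\nearrow0$, to a metric isometric to an open subset of a cone $dr^2+r^2g_\Omega$. It is \emph{cylindrical at} $\sigma\in\Sigma$ if $(M,g,(s,\sigma))$ converges in the pointed smooth sense, as $s\to\infty$, to the product of $\RR^2$ with the round $(n-2)$-sphere of radius $\sqrt{2(n-3)}$.
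\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\geq4$ there are a shrinking end with cross-section $\Sigma=S^1\times S^{n-2}$ and a sphere $Z=\{y_*\}\times S^{n-2}\subset\Sigma$ such that
\begin{enumerate}
\item[(1)] the curvature is bounded,
\item[(2)] the end is conical over $\Sigma\setminus Z$, and
\item[(3)] the end is cylindrical at every point of $Z$.
\end{enumerate}
\end{theorem}

The scalar curvature tends to $0$ along the rays in (2) and to $(n-2)/2$ along the rays in (3).

\begin{corollary}
There is a four-dimensional shrinking end of bounded curvature on which the scalar curvature neither tends to zero at infinity nor is bounded below by a positive constant.
\end{corollary}

The theorem does not settle the dichotomy for complete shrinkers, and we do not claim that these ends extend to complete manifolds. It shows that any proof of the dichotomy must use the part of the soliton which lies off the end. In this respect the first step of the classification differs from the second.

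\subsection{Overview of the proof of Theorem \ref{thm:main}}

\subsubsection{A neckpinch at infinity}
Where $f$ is large, \eqref{eq:shrinker} is an elliptic regularization, in the spirit of Ilmanen \cite{Ilmanen}, of the normalized Ricci flow of the level sets of $f$, with $\log f$ as time. A conical end corresponds to a flow which is still smooth when $f=\infty$. We look for level sets which instead form a neck, as in \cite{Simon} and \cite{AK}, that pinches exactly when $f=\infty$.

We use a one-parameter family of boundary values and select the parameter by a topological argument. Selection arguments of this type are familiar from the construction of blow-up solutions of heat equations \cite{BK}, \cite{MZ}. Since our equation is elliptic, there is no initial value problem to shoot with, and we use the Leray--Schauder degree on finite cylinders.

\subsubsection{A system without constraints}
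Our metrics are warped products over a surface. In suitable coordinates only the warping function satisfies a second-order equation, and the metric of the surface is recovered by integrating ordinary differential equations. The idea is the same as in Christodoulou's treatment of the spherically symmetric Einstein--scalar field equations \cite{Christodoulou}. We integrate one of these equations inward and the other outward. The resulting fixed point problem is compact, and all of its fixed points satisfy the full soliton system. The a priori estimates can therefore be proved geometrically.

\subsubsection{Structure of the paper}
Section \ref{sec:reduction} derives the system. In Section \ref{sec:finite} we solve it on finite cylinders. In Section \ref{sec:barriers} we pass to the limit and obtain an end whose level sets all contain both a thin part and a thick part. Section \ref{sec:proof} determines the geometry of this end.

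\section{Reduction to a system on a surface}\label{sec:reduction}

\subsection{Warped products}
Put $q=n-2\geq2$. Let $(Q,g_Q)$ be a surface with Gauss curvature $K$, let $w$ and $\ph$ be functions on $Q$, and set
\[
b=e^w,\qquad g=g_Q+b^2g_{S^q},\qquad f=\ph+qw .
\]
Unless we say otherwise, $\nabla$ and $\Delta$ refer to $g_Q$. On functions pulled back from $Q$, the drift Laplacian of $(g,f)$ is
\[
\Lc=\Delta-\nabla_{\nabla\ph}.
\]
For a parameter $\theta\in[0,1]$ define
\[
V=(q-1)e^{-2w},\qquad U=1+\theta^2q(1-w-V),\qquad U'=\frac{dU}{dw}=\theta^2q(2V-1),
\]
and consider the system
\begin{equation}\label{eq:geo}
\begin{gathered}
Kg_Q+\nabla\nabla\ph=\tfrac12g_Q+\theta q\,dw\otimes dw,\\
\Lc w=\theta\left(V-\tfrac12\right),\qquad \Lc\ph=U-\ph .
\end{gathered}
\end{equation}
When $\theta=1$, the first two equations are the horizontal and vertical parts of $\Rc+\nabla\nabla f=g/2$. The third then says that $\Lc f=n/2-f$, which is equivalent to the normalization in \eqref{eq:shrinker}. The values $\theta<1$ are needed only for a homotopy.

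For a solution of \eqref{eq:geo}, the Bochner formula reads
\begin{equation}\label{eq:bochner}
\Lc|\nabla v|^2=2|\nabla\nabla v|^2+2\la\nabla\Lc v,\nabla v\ra+|\nabla v|^2+2\theta q\la\nabla w,\nabla v\ra^2 .
\end{equation}

\subsection{The system in coordinates}
Let $Q=[\ph_0,\ph_1]\times(\RR/\ell\ZZ)$, with coordinates $(\ph,y)$. We call $\{\ph=\ph_0\}$ and $\{\ph=\ph_1\}$ the inner and outer circles. For positive functions $\xi$ and $a$, put
\[
g_Q=\xi^{-1}(d\ph^2+a^2dy^2),\qquad D=a^{-1}\partial_y,
\]
\[
u=w_\ph,\qquad p=Dw,\qquad m=\xi-\ph+U .
\]
Then $|\nabla\ph|^2=\xi$ and $|\nabla w|^2=\xi(u^2+p^2)$, and $\nu=\sqrt\xi\,\partial_\ph$, $e=\sqrt\xi\,D$ is an orthonormal frame. We will solve
\begin{align}
\xi(w_{\ph\ph}+D^2w)+(U-\ph)w_\ph&=\theta\left(V-\tfrac12\right),\label{eq:w}\\
(\log a)_\ph&=m/\xi,\label{eq:a}\\
\xi_\ph&=m+\theta q\,\xi(u^2-p^2),\label{eq:xi}
\end{align}
with the boundary conditions
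\begin{equation}\label{eq:bc}
\begin{aligned}
w&=\log b_\lambda(y),&\quad a&=\sqrt{\ph_0}&\quad&\mbox{on the inner circle},\\
w_\ph&=0,&\quad\xi&=2\ph_1&\quad&\mbox{on the outer circle}.
\end{aligned}
\end{equation}
The functions $b_\lambda$ are specified in Section \ref{ssec:data}. By \eqref{eq:a}, we have $\Delta\ph=m$ and
\begin{equation}\label{eq:L}
\Lc v=\xi(v_{\ph\ph}+D^2v)+(U-\ph)v_\ph .
\end{equation}
By \eqref{eq:xi},
\begin{equation}\label{eq:m}
m_\ph=m-1+\theta q\,\xi(u^2-p^2)+U'u .
\end{equation}

\begin{lemma}\label{lem:constraints}
A smooth solution of \eqref{eq:w}--\eqref{eq:bc} satisfies \eqref{eq:geo}. In particular,
\begin{equation}\label{eq:constraints}
\xi_y=2\theta q\,\xi uw_y\quad\mbox{and}\quad 2K=1-m+\theta q|\nabla w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The last two equations of \eqref{eq:geo} follow from \eqref{eq:L}. Let
\[
E=Kg_Q+\nabla\nabla\ph-\tfrac12g_Q-\theta q\,dw\otimes dw .
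\]
Since $\nabla\nabla\ph(\nu,\nu)=\xi_\ph/2$ and $\Delta\ph=m$, equation \eqref{eq:xi} says that $E(\nu,\nu)=E(e,e)$. Thus the trace-free part of $E$ is $E^\circ=\zeta(\nu\otimes e+e\otimes\nu)$, where
\[
\zeta=E(\nu,e)=a^{-1}\left(\tfrac12\xi_y-\theta q\,\xi uw_y\right).
\]
Write $\dv_\ph=e^{\ph}\dv e^{-\ph}$. The contracted Bianchi identity gives
\[
\dv_\ph E=\tfrac12\nabla(\tr E+\Lc\ph+\ph)-\theta q(\Lc w)\nabla w=\tfrac12\nabla\tr E,
\]
where we used the formula for $U'$. Hence $\dv_\ph E^\circ=\frac12(\tr E)\nabla\ph$. The $e$-component of this identity is
\[
\nu(\zeta)+\left(2\la\nabla_e\nu,e\ra-\sqrt\xi\right)\zeta=0 .
\]
By \eqref{eq:bc}, $\zeta=0$ on the outer circle, so $\zeta\equiv0$. It follows that $\tr E\equiv0$ as well. These two statements are \eqref{eq:constraints}.
\end{proof}

\subsection{The boundary values}\label{ssec:data}
Set $B=\sqrt{4q+23}$ and $\ell=20B$. Fix a smooth even function $b_1$ on $\RR/\ell\ZZ$ which is nonincreasing on $[0,\ell/2]$ and satisfies $|b_1'|,|b_1''|\leq1$ and
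\[
b_1=B\ \mbox{ for }|y|\leq2B,\qquad b_1=\sqrt{2q-3}\ \mbox{ for }|y-\ell/2|\leq5B .
\]
For $\lambda\in[-1,1]$, we put
\[
\begin{aligned}
\theta&=1+\lambda,&\quad b_\lambda&=B&\quad&\mbox{if }\lambda\leq0,\\
\theta&=1,&\quad b_\lambda&=(1-\lambda)B+\lambda b_1&\quad&\mbox{if }\lambda\geq0 .
\end{aligned}
\]
Then $1\leq b_\lambda\leq B$, and the first two derivatives of $\log b_\lambda$ are at most $2$ in absolute value. We also write
\[
w_*=\tfrac12\log(2(q-1)),\qquad\Lambda=3e^3 .
\]
Note that $V(w_*)=1/2$ and $V(\log B)\leq1/4$.

\section{A boundary value problem on a finite cylinder}\label{sec:finite}

In this section and the next, $C$ denotes a constant depending only on $n$. We take $\ph_0$ large, depending only on $n$, and $\ph_1\geq2\ph_0$. The symbol $o(1)$ denotes a quantity which tends to zero as $\ph_0\to\infty$, uniformly in everything else.

\subsection{A compact map}
Fix $\alpha\in(0,1)$. Let $X$ be the Banach space of triples $z=(w,u,p)$ of functions in $C^{1,\alpha}(Q)$, with $w$ and $u$ even in $y$ and $p$ odd. For the moment the three functions are unrelated. For a constant $M_0$ to be chosen, let
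\[
\Oc=\left\{z\in X\,\middle|\,-3<w<\log\ph,\ \ \ph(u^2+p^2)<\Lambda^2,\ \ \|z\|_X<M_0\right\}.
\]

Let $z\in\overline\Oc$. Then $|U|\leq C\log\ph$. Solve the linear equation \eqref{eq:xi} inward from $\xi=2\ph_1$. Its right side is negative where $\xi=\ph/2$ and exceeds $3$ where $\xi=3\ph$, so
\begin{equation}\label{eq:xibound}
\ph/2\leq\xi\leq3\ph .
\end{equation}
Next solve \eqref{eq:a} outward from $a=\sqrt{\ph_0}$. The functions $\xi$, $a$ and $a_\ph$ belong to $C^{1,\alpha}$. Finally, let $\tilde w\in C^{2,\alpha}(Q)$ solve the linear equation
\[
\xi(\tilde w_{\ph\ph}+D^2\tilde w)+(U-\ph)\tilde w_\ph=\theta\left(V(w)-\tfrac12\right)
\]
with the boundary conditions imposed on $w$ in \eqref{eq:bc}. Define
\[
T_\lambda(z)=(\tilde w,\tilde u,\tilde p)=(\tilde w,\tilde w_\ph,D\tilde w)\in X .
\]

The pair $(\tilde u,\tilde p)$ solves the first-order elliptic system
\[
\tilde u_\ph+D\tilde p=\xi^{-1}\left(\theta\left(V-\tfrac12\right)+(\ph-U)\tilde u\right),\qquad
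\tilde p_\ph-D\tilde u=-\xi^{-1}m\tilde p .
\]
The coefficients and right sides are bounded in $C^{1,\alpha}$. The component $\tilde p$ is prescribed on the inner circle, and $\tilde u$ on the outer circle. By the Schauder theory for such systems \cite{ADN}, $\tilde u$ and $\tilde p$ are bounded in $C^{2,\alpha}$. So $(\lambda,z)\mapsto T_\lambda(z)$ is continuous and compact on $[-1,1]\times\overline\Oc$.

Iterating this gain of one derivative shows that a fixed point of $T_\lambda$ is smooth. It solves \eqref{eq:w}--\eqref{eq:bc}, and hence \eqref{eq:geo}. For the rest of the section we consider such a fixed point in $\overline\Oc$.

\subsection{A maximum principle and a boundary estimate}
The large drift in $\Lc$ lets us ignore zeroth-order terms of either sign. We state the next lemma so that it also covers the case $\ph_1=\infty$, which arises later.

\begin{lemma}\label{lem:mp}
Let $Q'\subset Q$ be a closed region. Suppose that $v\leq0$ on the part of $\partial Q'$ off the outer circle, and that $\Lc v\geq-Cv$ wherever $v>0$. If $\ph_1<\infty$, suppose that $v_\ph\leq0$ at those points of the outer circle where $v>0$. If $\ph_1=\infty$, suppose that $v$ grows at most polynomially in $\ph$. Then $v\leq0$ on $Q'$.
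\end{lemma}

\begin{proof}
By \eqref{eq:L} and \eqref{eq:xibound},
\begin{equation}\label{eq:super}
\Lc e^{\ph/4}=\left(\frac\xi{16}+\frac{U-\ph}4\right)e^{\ph/4}\leq-\frac{\ph}{20}e^{\ph/4}.
\end{equation}
So $ve^{-\ph/4}$ has no positive interior maximum. It has none on the outer circle either, since there its $\ph$-derivative would be negative.
\end{proof}

Suppose that $v_\ph=0$ on the outer circle. Differentiating $|\nabla v|^2=\xi(v_\ph^2+(Dv)^2)$ and using \eqref{eq:a} and \eqref{eq:xi}, we find that on this circle
\begin{equation}\label{eq:outer}
\partial_\ph|\nabla v|^2=-\left(\frac m\xi+\theta qp^2\right)|\nabla v|^2\leq-\frac13|\nabla v|^2 .
\end{equation}
In \eqref{eq:m} we have $|m_\ph-m|\leq C$. Integrating inward gives
\begin{equation}\label{eq:mbound}
|m|\leq C+C\ph_1e^{\ph-\ph_1}.
\end{equation}

Let $N=\{\ph_0\leq\ph\leq\ph_0+8\log\ph_0\}$. On this collar $m$ is bounded, and therefore
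\begin{equation}\label{eq:collar}
\xi=(1+o(1))\ph_0,\qquad a=(1+o(1))\sqrt{\ph_0},\qquad w=\log b_\lambda+o(1).
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $v$ be a function on the universal cover of $N$ with values $v_0(y)$ on $\{\ph=\ph_0\}$, such that $v-v_0$ is $\ell$-periodic in $y$. Suppose that $|v_0'|,|v_0''|\leq2$, $|\Lc v|\leq2q$ and $|v-v_0|\leq G$. Then on $\{\ph=\ph_0\}$,
\[
|v_\ph|\leq(4q+8)\ph_0^{-1}+G\ph_0^{-2}.
\]
\end{lemma}

\begin{proof}
On $N$ we have $|w_y|=a|p|\leq C$ and $|u|\leq C\ph_0^{-1/2}$. By \eqref{eq:a} and \eqref{eq:constraints},
\[
(\log a)_{y\ph}=\frac{U'w_y}{\xi}+\frac{(\ph-U)\xi_y}{\xi^2}=O(\ph_0^{-1/2}).
\]
Hence $(\log a)_y=o(1)$ on $N$, and $|\Lc v_0|=\xi a^{-2}|v_0''-(\log a)_yv_0'|\leq3$. The function
\[
\psi=(4q+8)\frac{\ph-\ph_0}{\ph_0}+\frac{2G}{\ph_0^2}\left(e^{(\ph-\ph_0)/4}-1\right)
\]
satisfies $\Lc\psi\leq-(2q+4)$ by \eqref{eq:super}, and $|v-v_0|\leq\psi$ on $\partial N$. So $|v-v_0|\leq\psi$ on $N$, and the estimate follows.
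\end{proof}

\subsection{A priori estimates}
The gradient bound in (d) is an elliptic version of an estimate of Angenent and Knopf \cite{AK}. The function $h$ in (e) will serve as an angular coordinate.

\begin{lemma}\label{lem:apriori}
A fixed point has the following properties.
\begin{enumerate}
\item[(a)] $w\leq\log B+\log(\ph/\ph_0)$.
\item[(b)] If $c\geq w_*$ and $w\geq c$ on a circle $\{\ph=\ph'\}$, then $w\geq c$ on $\{\ph\geq\ph'\}$.
\item[(c)] $|\xi u|\leq4q+9$ on the inner circle.
\item[(d)] If $\lambda\geq0$, then $|\nabla b|\leq2$. If $\lambda\leq0$, then $w\geq\log B$ and $|\nabla w|\leq2$.
\item[(e)] There is a function $h$ on the universal cover of $Q$, with $h-y$ periodic, such that $\Lc h=0$, $h=y$ on $\{\ph=\ph_0\}$, and $|\nabla h|^2\leq2\ph_0/\ph$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lc w\geq-1/2$ and $\Lc\log\ph=-1+o(1)$, so (a) follows from Lemma \ref{lem:mp}. For (b), apply that lemma to $c-w$, using $V(c)\leq1/2$ and the fact that $V$ is Lipschitz on $[-3,\infty)$. Part (c) follows from \eqref{eq:collar} and Lemma \ref{lem:boundary}.

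For (d), note first that (c) and \eqref{eq:collar} give $|\nabla w|\leq|\nabla b|\leq2$ on the inner circle. If $\lambda\leq0$, then $w\geq\log B$ by (b), so $V\leq1/4$. By \eqref{eq:bochner},
\[
\Lc|\nabla w|^2\geq(1-4\theta V)|\nabla w|^2\geq0,
\]
and \eqref{eq:outer} and Lemma \ref{lem:mp} give $|\nabla w|\leq2$.

Now let $\lambda\geq0$, and suppose that the maximum of $|\nabla b|^2=e^{2w}|\nabla w|^2$ exceeds $4$. By \eqref{eq:outer} it is attained at an interior point. There $\nabla\log|\nabla w|^2=-2\nabla w$, and so $|\nabla\nabla w|\geq|\nabla w|^2$. By \eqref{eq:bochner}, at this point
\begin{align*}
0\geq\Lc\log|\nabla b|^2&\geq\left(2|\nabla w|^2+1-4V+2q|\nabla w|^2-4|\nabla w|^2\right)+(2V-1)\\
&=2V(|\nabla b|^2-1),
\end{align*}
which is a contradiction.

For (e), solve the linear problem for $h-y$ with the condition $h_\ph=0$ on the outer circle. By \eqref{eq:bochner}, $\Lc|\nabla h|^2\geq|\nabla h|^2$. For fixed $\gamma>0$,
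\[
\Lc\ph^{-\gamma}=\gamma\ph^{-\gamma}\left(1+O(\ph^{-1}\log\ph)\right).
\]
So $Y=\ph_0(\ph^{-1}-\ph^{-3/2})$ satisfies $\Lc Y\leq Y$. Let $G^2$ be the maximum of $|\nabla h|^2/Y$ on the inner circle. By \eqref{eq:outer} and Lemma \ref{lem:mp}, $|\nabla h|^2\leq G^2Y$ on $Q$. In particular $|h-y|\leq G$ on $N$. On the inner circle $|\nabla h|^2=\xi h_\ph^2+\xi/\ph_0$, so Lemma \ref{lem:boundary} gives $G^2\leq1+o(1)(1+G^2)$. Thus $G^2\leq2$.
\end{proof}

\begin{lemma}\label{lem:higher}
All derivatives of $w$, $\xi$ and $a$ are bounded on $Q$ by constants independent of $\lambda$ and $M_0$. On each set $\{\ph\leq\ph'\}$, the bounds are also independent of $\ph_1\geq\ph'+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:xibound} and \eqref{eq:a}, $\xi$ and $a$ are locally bounded above and below. Equations \eqref{eq:xi} and \eqref{eq:constraints} express both first derivatives of $\xi$ in terms of $\ph$, $\xi$, $a$, $w$ and the first derivatives of $w$. Thus $\xi$ is Lipschitz, and by \eqref{eq:a} so is $a$. The $L^p$-estimates for \eqref{eq:w} bound $w$ in $C^{1,\alpha}$.

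If $w$ is bounded in $C^{j,\alpha}$ with $j\geq1$, the same equations bound $\xi$, and then $a$, in $C^{j,\alpha}$. The Schauder estimates then bound $w$ in $C^{j+1,\alpha}$. For the last assertion, run this induction on a decreasing sequence of regions $\{\ph\leq\ph'+2^{-j}\}$.
\end{proof}

\subsection{The degree argument}

\begin{proposition}\label{prop:finite}
For every $\ph_1\geq2\ph_0$ there are $\lambda\in(0,1]$ and a fixed point of $T_\lambda$ in $\overline\Oc$ such that either $\lambda=1$ or $\min_Qw=-3$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:higher} we may choose $M_0$ so that every fixed point has $\|z\|_X<M_0$. By Lemma \ref{lem:apriori}(a) and (d) and \eqref{eq:xibound}, every fixed point has $w<\log\ph$ and
\[
\ph(u^2+p^2)\leq2|\nabla w|^2\leq8e^6<\Lambda^2 .
\]
So a fixed point on $\partial\Oc$ must have $\min w=-3$, and then $\lambda>0$ by Lemma \ref{lem:apriori}(d).

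Suppose that there is no fixed point on $\partial\Oc$ for any $\lambda$. The map $T_{-1}$ is constant, with value $(\log B,0,0)\in\Oc$. Hence $\operatorname{Id}-T_1$ has Leray--Schauder degree one on $\Oc$, and $T_1$ has a fixed point.
\end{proof}

\section{Barriers on the infinite cylinder}\label{sec:barriers}

Apply Proposition \ref{prop:finite} to a sequence $\ph_1\to\infty$. By Lemma \ref{lem:higher}, along a subsequence the parameters converge to some $\lambda\in[0,1]$, and the solutions and the functions $h$ converge locally smoothly on
\[
Q=[\ph_0,\infty)\times(\RR/\ell\ZZ).
\]
The limit defines a shrinker on $M=Q\times S^q$. It satisfies $w\geq-3$, \eqref{eq:collar}, Lemma \ref{lem:mp}, and parts (a), (c), (d), (e) of Lemma \ref{lem:apriori}. By \eqref{eq:mbound}, $|m|\leq C$. Thus $\xi=\ph+O(\log\ph)$, and \eqref{eq:m} integrates to
\begin{equation}\label{eq:mint}
m=1-\int_\ph^\infty e^{\ph-\ph'}\left(q\xi(u^2-p^2)+U'u\right)d\ph' .
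\end{equation}

\subsection{Very thin necks do not occur}

\begin{lemma}\label{lem:thin}
The limit satisfies $w>-3$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:shrinker}, the scalar curvature of $g$ is
\begin{equation}\label{eq:R}
R=f-|\nabla f|^2=q+1-qV-m-2q\xi u-q^2|\nabla w|^2 .
\end{equation}
On the collar $N$ we have $|\nabla w|^2\leq4+o(1)$, so \eqref{eq:mint} gives $m\leq4q+2$ on the inner circle. There we also have $V\leq q-1$, $|\nabla w|\leq2$ and $|\xi u|\leq4q+9$. Hence
\[
R\geq-13q^2-20q-1\geq-24q^2
\]
on the inner circle. On a shrinker $\Lc R=R-2|\Rc|^2$, and $R$ has polynomial growth by \eqref{eq:R}. Lemma \ref{lem:mp} shows that $R\geq-24q^2$ on $Q$.

By \eqref{eq:xi}, $\xi_\ph\leq m+q|\nabla w|^2$. Together with \eqref{eq:R}, this gives
\[
\xi\,\partial_\ph\left(2qw+\log\frac\xi\ph\right)\leq2q\xi u+\xi_\ph\leq24q^2+q+1-qV .
\]
Where $w\leq-2$ we have $V\geq(q-1)e^4\geq25q$, and the right side is at most $-1$.

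Suppose that $w(\ph',y)=-3$. Since $|\log(\xi/\ph)|\leq1/2$, we obtain
\[
2qw(\ph,y)\leq-6q+1-\int_{\ph'}^{\ph}\xi^{-1}
\]
for $\ph\geq\ph'$, as long as $w(\cdot,y)\leq-2$. This inequality keeps $w$ below $-2$, so it holds for all $\ph\geq\ph'$. The integral diverges, which contradicts $w\geq-3$.
\end{proof}

\subsection{Two barriers}
The function $F=(f-n/2)/\ph_0$ satisfies $(\Lc+1)F=0$ and $F=(1+o(1))\ph/\ph_0$. The square of the warping function satisfies the same equation up to a bounded error:
\begin{equation}\label{eq:bsq}
2(q-1)\leq(\Lc+1)b^2=2(q-1)+4|\nabla b|^2\leq2q+14 .
\end{equation}

\begin{lemma}\label{lem:barriers}
We have $b^2\geq F$ wherever $|h|\leq1$. Moreover, $\lambda<1$.
\end{lemma}

\begin{proof}
Let $\chi(t)=(\ell/\pi)^2\sin^2(\pi t/\ell)$. Then $|\chi'|\leq\ell$, $|\chi''|\leq2$, and $4t^2/\pi^2\leq\chi(t)\leq t^2$ for $|t|\leq\ell/2$. For any constant $c$, the function $\chi(h-c)$ is defined on $Q$. By Lemma \ref{lem:apriori}(e) and the bound $|\nabla F|\leq2\sqrt\ph/\ph_0$,
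\begin{equation}\label{eq:chi}
\left|(\Lc+1)\big(F\chi(h-c)\big)\right|=\left|F\chi''|\nabla h|^2+2\chi'\la\nabla F,\nabla h\ra\right|\leq6 .
\end{equation}

First consider
\[
\psi_1=F\,(2-\chi(h))+2q+20 .
\]
By \eqref{eq:bsq} and \eqref{eq:chi}, $(\Lc+1)(\psi_1-b^2)\geq0$. On the inner circle $h=y$ and $F=1+o(1)$. There $\psi_1\leq B^2=b_\lambda^2$ for $|y|\leq2B$, and $\psi_1<0$ for $2B\leq|y|\leq\ell/2$. By Lemma \ref{lem:mp}, $b^2\geq\psi_1$ on $Q$. This proves the first assertion.

Next suppose that $\lambda=1$, and consider
\[
\psi_2=2(q-1)-\tfrac34+\tfrac18F\,(\chi(h-\ell/2)-1).
\]
By \eqref{eq:bsq} and \eqref{eq:chi}, $(\Lc+1)(b^2-\psi_2)\geq0$. On the inner circle, $\psi_2\geq2q-3=b_1^2$ for $|y-\ell/2|\leq5B$. On the rest of that circle $\chi(y-\ell/2)\geq10B^2$, and so $\psi_2\geq B^2$. By Lemma \ref{lem:mp}, $b^2\leq\psi_2$ on $Q$. But $h$ takes the value $\ell/2$ over every circle $\{\ph=\ph'\}$, and at such points $\psi_2\to-\infty$ as $\ph'\to\infty$. This is impossible.
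\end{proof}

\begin{proposition}\label{prop:mixed}
Every circle $\{\ph=\ph'\}$ contains a point where $b^2\leq2(q-1)$ and a point where $b^2\geq F$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:barriers} provides the second point. Since $\lambda<1$, all but finitely many of the approximating solutions attain the value $w=-3$. By Lemma \ref{lem:thin}, they do so at points which tend to infinity. By Lemma \ref{lem:apriori}(b) with $c=w_*$, such a solution takes a value less than $w_*$ on every earlier circle. Now pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now fix $\ph_0$ and allow constants to depend on the solution. Since $\xi$ is comparable to $\ph$, the metric $g$ is complete. The function $f=\ph+O(\log\ph)$ is proper. Moreover, $\la\nabla f,\nabla\ph\ra=\xi(1+qu)$ is comparable to $\ph$. So the flow of $\nabla f$ identifies $M$ with $[0,\infty)\times\Sigma$, where $\Sigma=\partial M=S^1\times S^q$, and $(M,g,f)$ is a shrinking end.

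\subsection{The curvature estimate}
Since $b\geq e^{-3}$, the next lemma proves part (1) of the theorem.

\begin{lemma}\label{lem:curv}
$|\Rm(g)|\leq Cb^{-2}$.
\end{lemma}

\begin{proof}
Let $H=\nabla\nabla w$. The curvature of $g$ is determined by $K$, $H+dw\otimes dw$ and $b^{-2}-|\nabla w|^2$. Since $|\nabla w|\leq2/b$, it suffices to bound $b^2|K|$ and $b^2|H|$.

The gradient bound gives $b^2\leq C\ph$. So the expression in parentheses in \eqref{eq:mint} is at most $C(b^{-2}+\ph^{-1})\leq Cb^{-2}$ in absolute value. Also $|w_\ph|\leq1/4$, so $b^{-2}(\ph',y)\leq e^{(\ph'-\ph)/2}b^{-2}(\ph,y)$ for $\ph'\geq\ph$. Hence $|m-1|\leq Cb^{-2}$, and \eqref{eq:constraints} gives $|K|\leq Cb^{-2}$.

In particular, $K$ and $\nabla\nabla\ph$ are bounded. Apply the interior Schauder estimates to $\Lc w=V-1/2$ on balls of radius $\ph^{-1/2}$, pulled back by the exponential map and written in harmonic coordinates. They show that $|H|$ grows at most polynomially.

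Let $P=\Rc(g_Q)+\nabla\nabla\ph=\frac12g_Q+q\,dw\otimes dw$. Commuting derivatives gives
\begin{align*}
\Lc H_{ij}&=\nabla_i\nabla_j\Lc w+P_{ik}H_{kj}+P_{jk}H_{ki}-2R_{ikjl}H_{kl}\\
&\quad+(\nabla_iP_{jk}+\nabla_jP_{ik}-\nabla_kP_{ij})\nabla_kw,
\end{align*}
where $R_{ikjl}$ is the curvature tensor of $g_Q$. Therefore $|\Lc H-H|\leq Cb^{-2}|H|+Cb^{-4}$. Using $\Lc b^4\geq-2b^4$, $\Lc b^2\geq-b^2$, \eqref{eq:bochner} and the Cauchy--Schwarz inequality, we obtain
\[
\Lc(b^4|H|^2)\geq-C_1b^2|H|^2-Cb^{-2},\qquad\Lc(b^2|\nabla w|^2)\geq b^2|H|^2-Cb^{-2}.
\]
Thus $v=b^4|H|^2+(C_1+1)|\nabla b|^2$ satisfies $\Lc v\geq b^{-2}(v-C)$. By Lemma \ref{lem:mp}, $v$ is bounded.
\end{proof}

\subsection{The conical and cylindrical directions}
Let $E$ be a unit vector tangent to the factor $S^q$. Along the flow of $\nabla f$,
\[
\partial_sb^2=b^2\left(1-2\Rc(E,E)\right)=b^2+O(1),\qquad\partial_sf=f-R=f+O(1),
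\]
by Lemma \ref{lem:curv}. So there are continuous functions $\beta\geq0$ and $\rho$ on $\Sigma$ such that
\begin{equation}\label{eq:beta}
|b^2-\beta e^s|\leq C,\qquad|f-\rho e^s|\leq C .
\end{equation}
Since $f$ is proper, $\rho>0$. Put
\[
\Omega=\{\beta>0\},\qquad Z=\{\beta=0\}.
\]
If $\Omega$ were empty, $b$ would be bounded. If $Z$ were empty, $b$ would tend to infinity uniformly. Proposition \ref{prop:mixed} excludes both cases.

\begin{lemma}\label{lem:cone}
The end is conical over $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:curv} and \eqref{eq:beta}, the curvature of the flow \eqref{eq:flow} is bounded on compact subsets of $(0,\infty)\times\Omega$, uniformly in $t$. By Shi's local estimates \cite{Shi}, $g(t)$ converges there smoothly to a metric $g(0)$.

We now argue as in Section 2 of \cite{KW1}. The functions $f_t=-t\,f\circ\Phi_{-\log(-t)}$ satisfy, with respect to $g(t)$,
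\[
\partial_tf_t=tR,\qquad|\nabla f_t|^2=f_t-t^2R,\qquad\nabla\nabla f_t=\tfrac12g(t)+t\Rc,\qquad\nabla f_t=\partial_s .
\]
They converge smoothly to $r^2/4$, where $r=2\sqrt{\rho e^s}$. In the limit, $|\nabla r|=1$, $\nabla\nabla r^2=2g(0)$ and $\nabla r^2=4\partial_s$. In the coordinates $(r,\sigma)$ this says that $g(0)=dr^2+r^2g_\Omega$.
\end{proof}

\begin{lemma}\label{lem:cyl}
If $x_j\in[0,\infty)\times Z$ tends to infinity, then $(M,g,x_j)$ converges smoothly to $\RR^2\times S^q$, where the sphere has radius $\sqrt{2(q-1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $e^{-3}\leq b\leq C$ on $[0,\infty)\times Z$. By Lemma \ref{lem:curv}, $\nabla\nabla f$ and $\la\nabla f,\nabla w\ra$ are bounded on $Q$. So the unit field $\nu_f=\nabla f/|\nabla f|$ satisfies
\[
|\nabla\nu_f|+|\nu_f(w)|\leq Cf^{-1/2}.
\]
The level curves of $f$ in $Q$ have length at least $c\sqrt f$, because $h$ increases by $\ell$ around each of them. It follows that the surfaces $(Q,g_Q)$, based at the projections of the $x_j$, converge to the flat plane. In particular, $M$ does not collapse at $x_j$.

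The flow \eqref{eq:flow} satisfies $|\Rm|\leq C/|t|$. It is defined on balls about $x_j$, and on time intervals in $(-\infty,0)$, which become arbitrarily large as $j\to\infty$. By \cite{Shi} and \cite{Hamilton}, a subsequence converges to a complete ancient solution. The field $\nu_f$ converges to a parallel field, so this solution is the product of a line with a solution whose time slices have the form
\[
d\varsigma^2+b_\infty(\varsigma,t)^2g_{S^q}\quad\mbox{on }\RR\times S^q .
\]
These metrics are locally conformally flat.

A complete ancient solution has nonnegative sectional curvature if it is three-dimensional \cite{Chen}, or if its dimension is at least four and its Weyl tensor vanishes \cite{Zhang}. So $b_\infty(\cdot,t)$ is a positive concave function on $\RR$, and hence constant. Thus $b_\infty^2=2(q-1)(c-t)$ with $c\geq0$. Since $b\leq C$ along the rays through the $x_j$, we have $b_\infty^2\leq C|t|$, and so $c=0$. The limit does not depend on the subsequence.
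\end{proof}

\subsection{The cylindrical set is a single sphere}
The function $w$ is even in $y$, so the lines $y=0$ and $y=\ell/2$ are integral curves of $\nabla f$, and $p$ vanishes on them. Let $Q^+=\{0\leq y\leq\ell/2\}$.

Put $k=m/\xi$, so that $D\partial_\ph=(\partial_\ph+k)D$. By \eqref{eq:constraints},
\[
D\xi=2q\xi up,\qquad\xi Dk=\left(U'+2q(\ph-U)u\right)p .
\]
Divide \eqref{eq:w} by $\xi$, apply $D$, and use \eqref{eq:m}. The result is
\begin{equation}\label{eq:p}
\Lc'p+\kappa p=0,\qquad\Lc'=\Lc+2m\partial_\ph,
\end{equation}
where
\begin{align*}
\kappa&=2V-1+q\xi(u^2-p^2)+3U'u+2q(\ph-U)u^2+k(2m-\xi_\ph)\\
&=2V-1+O\left(|\nabla w|^2+\ph^{-1/2}\right).
\end{align*}
Both $\kappa$ and $m$ are bounded in terms of $n$. So \eqref{eq:super} and Lemma \ref{lem:mp} hold for $\Lc'$ as well.

Since $p\leq0$ on $\partial Q^+$, we get $p\leq0$ on $Q^+$. By Proposition \ref{prop:mixed}, $p\not\equiv0$. The strong maximum principle and the Hopf lemma show that $p<0$ in the interior of $Q^+$, and that $p_y>0$ on the line $y=\ell/2$ for $\ph>\ph_0$.

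\begin{lemma}\label{lem:single}
$Z=\{\ell/2\}\times S^q$.
\end{lemma}

\begin{proof}
The set $Z$ is nonempty and symmetric. If the lemma fails, then $b$ is bounded along an integral curve of $\nabla f$ in $Q^+$ other than the line $y=\ell/2$. Let $W\subset Q^+$ be the closed region between these two curves. It is invariant under the flow. Since $p\leq0$, $b$ is bounded on $W$, so all rays over $W$ issue from $Z$. In particular, the first curve is not the line $y=0$.

In the rest of this proof, $o(1)$ refers to the limit $\ph\to\infty$ in $W$. By Lemma \ref{lem:cyl},
\[
\kappa=o(1),\qquad\nabla w=o(1),\qquad\nabla\nabla f=\tfrac12g_Q+o(1),\qquad\nabla\nabla\nabla f=o(1).
\]

Let $\eta:W\to[0,1]$ be a smooth function without critical points which is constant along the flow, and which equals $0$ and $1$ on the two sides of $W$. The Lie derivative of $d\eta$ along $\nabla f$ vanishes. That of $\nabla\nabla\eta$ is a contraction of $\nabla\nabla\nabla f$ with $\nabla\eta$. Therefore
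\[
\partial_s\log|\nabla\eta|=-\tfrac12+o(1),\qquad
\partial_s|\nabla\nabla\eta|\leq(-1+o(1))|\nabla\nabla\eta|+o(1)|\nabla\eta| .
\]
Hence $|\nabla\eta|=o(1)$ and $|\nabla\nabla\eta|=o(1)|\nabla\eta|$. Also $\la\nabla\ph,\nabla\eta\ra=-q\la\nabla w,\nabla\eta\ra$, so $\Lc'\eta=o(1)|\nabla\eta|$.

Put $S=\sin(\pi\eta)$ and $\psi=\ph^{-1/4}S^2$. Then
\[
(\Lc'+\kappa)\psi=\ph^{-1/4}\left[\left(\tfrac14+o(1)\right)S^2+2\pi^2|\nabla\eta|^2+o(1)S|\nabla\eta|\right],
\]
which is nonnegative on $W\cap\{\ph\geq\ph'\}$ for some large $\ph'$. By the strict inequalities for $p$ and $p_y$, there is $\epsilon>0$ such that $\epsilon\psi+p\leq0$ on the boundary of this region. By \eqref{eq:p} and Lemma \ref{lem:mp}, the same inequality holds inside it. Along the curve $\eta=1/2$ we obtain $|p|\geq\epsilon\ph^{-1/4}$. This contradicts $|p|\leq\Lambda\ph^{-1/2}$.
\end{proof}

Lemmas \ref{lem:cone}, \ref{lem:cyl} and \ref{lem:single} prove parts (2) and (3) of Theorem \ref{thm:main}. \qed

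\begin{remark}
The method also produces asymptotically conical ends with prescribed warping function on the boundary. Replace $b_1$ by any smooth even function with $2q+16\leq b_1^2\leq B^2$ and $|b_1'|,|b_1''|\leq1$. Lemma \ref{lem:apriori}(b) then forces $\lambda=1$ in Proposition \ref{prop:finite}. In the limit, \eqref{eq:bsq} and Lemma \ref{lem:mp} give $b^2\geq F+2q+14$, so the end is conical over all of $\Sigma$. The rotationally symmetric ends constructed in Appendix B of \cite{KW1} form a one-parameter family, whereas here the data is an arbitrary function subject to these bounds.
\end{remark}

\end{document}
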